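\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\tmst}{\mathrm{TMST}}
\newcommand{\bcr}{\mathrm{BCR}}
\newcommand{\hyp}{\mathrm{HYP}}
\newcommand{\plp}{\mathrm{PART}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{value}
\DeclareMathOperator{\drop}{drop}

\title{The Bidirected Cut Relaxation for Steiner Tree:\\ Beyond the Limits of Moat Growing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
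The Bidirected Cut Relaxation (BCR) and the Hypergraphic Relaxation are the two main linear programs for Steiner Tree. Paschmanns and Traub recently showed that their values differ by a factor of at most $\frac{12}{7}$. Equivalently, BCR has integrality gap at most $\frac{12}{7}$ when a terminal minimum spanning tree is optimal. They also showed that no algorithm from a broad class of moat-growing algorithms can certify a smaller factor.

We break this barrier and prove that the factor is at most the golden ratio $\varphi<1.619$. Our dual solution is given by a closed formula in which nearby terminals share vertices fractionally. Its feasibility follows from a short potential argument.

The same argument applies to the Steiner Partition Relaxation, which is undirected and weaker than BCR. We prove that it is within a factor of $1+\frac{1}{\sqrt2}<\frac{12}{7}$ of the Hypergraphic Relaxation, and that its integrality gap on general instances is at most $1.978$. Thus directing the edges is not necessary for an integrality gap below $2$.
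\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the Steiner Tree problem consists of a connected undirected graph $G=(V,E)$, costs $c\colon E\to\R_{\ge0}$, and a set $R\subseteq V$ of \emph{terminals}. For $X\subseteq V$, let $\cost(X)$ be the minimum cost of an edge set connecting $X$. The goal is to find an edge set that attains $\opt:=\cost(R)$. We write $\tmst$ for the cost of a minimum spanning tree on $R$ in the shortest-path metric.

The undirected cut relaxation has value at least $\frac12\tmst$ \cite{GB93}, and its integrality gap is exactly $2$. We study three ways of strengthening it. Fix a root $r\in R$.

The \emph{Bidirected Cut Relaxation} works with the set $\vec E$ of both orientations of all edges:
\[
\bcr:=\min\Big\{\sum_{e\in\vec E}c(e)x_e\ :\ x\ge0,\ \ x(\delta^+(U))\ge1\ \text{ for all } U\subseteq V\setminus\{r\}\text{ with }U\cap R\ne\emptyset\Big\}.
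\]
It has polynomially many variables and can be solved efficiently.

The \emph{Hypergraphic Relaxation} has a nonnegative variable of cost $\cost(X)$ for each pair $(X,v)$ with $v\in X\subseteq R$. For every nonempty $U\subseteq R\setminus\{r\}$, the variables with $X\cap U\neq\emptyset$ and $v\notin U$ must sum to at least one. We denote its value by $\hyp$. This relaxation underlies the $(\ln4+\varepsilon)$-approximation of Byrka, Grandoni, Rothvoss, and Sanit\`a \cite{BGRS13}. Its integrality gap is at most $\ln 4$, but it is NP-hard to solve exactly \cite{GORZ12}.

The \emph{Steiner Partition Relaxation} of Chopra and Rao \cite{CR94} stays in the undirected graph. A \emph{Steiner partition} is a partition $\cP$ of $V$ in which every part contains a terminal. With $\delta(\cP)$ denoting the edges between different parts, we set
\[
\plp:=\min\Big\{\sum_{e\in E}c(e)x_e\ :\ x\ge0,\ \ x(\delta(\cP))\ge|\cP|-1\ \text{ for all Steiner partitions }\cP\Big\}.
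\]
Partitions with two parts give the undirected cut constraints. Conversely, each partition constraint follows by adding the BCR constraints of the parts that do not contain $r$. Together with the known relation between BCR and the Hypergraphic Relaxation (see \cite{CKP10}), this gives
\[
\tfrac12\tmst\ \le\ \plp\ \le\ \bcr\ \le\ \hyp\ \le\ \opt .
\]

It was open for decades whether BCR has integrality gap below $2$, until Byrka, Grandoni, and Traub \cite{BGT24} proved the bound $1.9988$. Paschmanns and Traub \cite{PT26} improved it to $1.898$. Both papers are built around \emph{MST-optimal} instances, which are those with $\opt=\tmst$. These instances also give the lower bound of $\frac65$ due to Vicari \cite{Vic20}. Paschmanns and Traub proved three facts about them:
\begin{itemize}
\item The integrality gap of BCR on MST-optimal instances equals the supremum of $\hyp/\bcr$ over all instances.
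\item This number is at most $\frac{12}{7}$.
\item For every $\varepsilon>0$, there is an MST-optimal instance on which no merge plan based moat-growing algorithm finds a dual solution of value above $(\frac7{12}+\varepsilon)\tmst$.
\end{itemize}
Any bound below $\frac{12}{7}$ therefore needs dual solutions of a different kind.

\subsection{Our Contributions}

We construct such dual solutions. Let $\varphi=\frac{1+\sqrt5}{2}$.

\begin{theorem}\label{thm:bcr}
Every Steiner Tree instance satisfies $\hyp\le\varphi\cdot\bcr$. Moreover, the integrality gap of the Bidirected Cut Relaxation on MST-optimal instances is at most $\varphi<1.619$.
\end{theorem}

In particular, on the lower bound instances from \cite{PT26} we obtain dual solutions of value more than $0.618\cdot\tmst$, whereas moat growing is stuck at about $0.583\cdot\tmst$. Our proof is also much shorter than the proof of the bound $\frac{12}{7}$. It needs no analysis of tight paths.

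Our method does not depend on directed cuts. Even the partition constraints suffice to pass $\frac{12}{7}$.

\begin{theorem}\label{thm:part}
Every Steiner Tree instance satisfies $\hyp\le(1+\frac1{\sqrt2})\cdot\plp$. Moreover, the integrality gap of the Steiner Partition Relaxation on MST-optimal instances is at most $1+\frac1{\sqrt2}<1.708$.
\end{theorem}

For general instances we deduce the following.

\begin{theorem}\label{thm:gap}
The integrality gap of the Steiner Partition Relaxation is at most $1.978$.
\end{theorem}

To our knowledge, no bound below $2$ was known for this relaxation. Because $\plp\le\bcr$, Theorem~\ref{thm:gap} strengthens the main result of \cite{BGT24}. By LP duality it can also be read as a packing theorem: if a capacitated graph has capacity at least $1.978\,(|\cP|-1)$ across every Steiner partition $\cP$, then it contains a fractional packing of Steiner trees of value one.

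Two limitations should be stated plainly. First, we do not improve the bound of $1.898$ for BCR on general instances. Our argument gives $1.961$ there. Second, we do not determine the worst-case value of $\hyp/\bcr$. In Section~\ref{sec:limit} we show that our framework cannot prove a bound below $\frac\pi2\approx1.571$, so Theorem~\ref{thm:bcr} is close to the best it offers.

\subsection{Further Related Work}

BCR is exact when all vertices are terminals \cite{Edm67}. For quasi-bipartite graphs, Rajagopalan and Vazirani \cite{RV99} bounded its integrality gap by $\frac32$. On these graphs BCR has the same value as the Hypergraphic Relaxation \cite{CKP10}, and this extends to graphs without a Steiner claw \cite{FKOS16}.

We use several ideas from earlier work. Chakrabarty, Devanur, and Vazirani \cite{CDV11} described dual solutions of BCR as embeddings of the graph into a simplex, and our construction is an integral over time of maps of this type. Merge plans and their local values come from \cite{PT26}. Our way of measuring the distance from a vertex to a terminal set is inspired by the component invariant in that paper. The random partitions in Section~\ref{sec:part}, with their rank-based analysis, are due to C\u{a}linescu, Karloff, and Rabani \cite{CKR00,CKR05}. The passage to general instances is Zelikovsky's relative greedy algorithm \cite{Zel96}, which was used for integrality gaps in \cite{BGT24,PT26}. What we add is a potential that controls all time scales at once, and a rule for sharing vertices that fits this potential.

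\subsection{Structure of the Paper}

Section~\ref{sec:overview} outlines the approach. Section~\ref{sec:profiles} introduces supported merge plans and the potential. In Sections~\ref{sec:bcr} and~\ref{sec:part} we turn a supported merge plan into lower bounds on $\bcr$ and $\plp$, respectively. Section~\ref{sec:existence} provides supported merge plans of large value and completes the proofs of the three theorems. Section~\ref{sec:limit} contains the lower bound for our framework.

\section{Overview of our Techniques}\label{sec:overview}

Consider an MST-optimal instance and run Kruskal's algorithm on the terminals, with the distance threshold $t$ as time. Let $\cS^t$ be the partition of $R$ into clusters at time $t$. Then $\tmst=\int_0^\infty(|\cS^t|-1)\,dt$.

At time $t$, every cluster $C$ receives a function on $V$ that equals $1$ on $C$ and $0$ on all other terminals. Its level sets are cuts separating $C$ from the remaining terminals. Using these cuts for all times and all clusters without the root gives a dual solution of value $\tmst$, which overloads the edges. We have to show that it overloads them by a factor of at most $\varphi$. In moat growing the functions are indicators of reachable sets. Ours take fractional values.

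\paragraph{Presence.}
We measure the distance $\tau_C(v)$ from a cluster $C$ to a vertex $v$ as the cheapest way of connecting $v$ to some of the terminals in $C$. Here we deduct the cost of the spanning tree edges that this connection makes redundant. The \emph{presence} of $C$ at $v$ at time $t$ is
\[
h_C=\big(1-\tau_C(v)/t\big)^+ .
\]
The deduction ensures that when clusters merge, the presence of the new cluster is at least the sum of the old presences. MST-optimality ensures that the total presence $H=\sum_Ch_C$ is at most $1$. So for each fixed vertex, $H$ increases within $[0,1]$ as time passes, however the clusters merge.

\paragraph{Paying for the load.}
If $n$ clusters are present at $v$, then $H$ grows at rate $(n-H)/t$ between merges. As we move along an edge, each presence changes at rate at most $1/t$. Suppose the function of cluster $C$ is $f_C(h)$, where $f$ is a fixed \emph{sharing rule}. Suppose also that every sum of coordinates of $f$ has a gradient of $\ell_1$-norm at most $W'(H)(n-H)$, for an increasing function $W$ with $W(0)=0$. Then the load on an edge grows no faster than the potential $W(H)$, and the total overload is at most $W(1)$.

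For example, the rule $f_C=2h_C-h_C^2$ works with $W(H)=2H$ and recovers the factor $2$. To do better we make $W$ concave. This forces a cluster to give up part of its share of a vertex when other clusters arrive. In Section~\ref{sec:bcr} we give a rule that works with $W(H)=\varphi H^{\varphi-1}$.

\section{Supported Merge Plans}\label{sec:profiles}

Up to a normalization of time, the first two notions in the following definition are those of \cite{PT26}.

\begin{definition}[merge plan, value, supported]
A \emph{merge plan} is a family $\cM=(\cS^t)_{t>0}$ of partitions of $R$ such that $\cS^t$ refines $\cS^{t'}$ for $t<t'$, and $\cS^t=\{R\}$ for large $t$. For nonempty $X\subseteq R$, let
\[
\val(\cM,X):=\int_0^\infty\big(|\{C\in\cS^t: C\cap X\ne\emptyset\}|-1\big)\,dt ,
\]
and let $\val(\cM):=\val(\cM,R)$. We call $\cM$ \emph{supported} if $\val(\cM,X)\le\cost(X)$ for all nonempty $X\subseteq R$.
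\end{definition}

Until the end of Section~\ref{sec:part} we fix a supported merge plan $\cM$. For a vertex $v$ and a nonempty set $C\subseteq R$, define
\begin{equation}\label{eq:tau}
\tau_C(v):=\min_{\emptyset\ne X\subseteq C}\big(\cost(X\cup\{v\})-\val(\cM,X)\big).
\end{equation}
We will also need these numbers at points in the interior of an edge. For this purpose we isolate the linear inequalities that they satisfy.

\begin{definition}[profile]\label{def:profile}
A \emph{profile} is a vector $\tau=(\tau_C)_{\emptyset\neq C\subseteq R}$ of nonnegative numbers such that
\begin{equation}\label{eq:profile}
\tau_{C}\ \le\ \sum_{i=1}^k\tau_{C_i}-(k-1)\,t
\end{equation}
whenever $t>0$, $k\ge1$, and $C_1,\dots,C_k$ are distinct parts of $\cS^t$ contained in $C$.
\end{definition}

\begin{lemma}\label{lem:vertex}
For every vertex $v$, the vector $\tau(v)$ is a profile. We have $\tau_C(v)=0$ for $v\in C$, and $|\tau_C(u)-\tau_C(v)|\le c(\{u,v\})$ for every edge $\{u,v\}$.
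\end{lemma}

\begin{proof}
Since $\cM$ is supported, $\cost(X\cup\{v\})\ge\cost(X)\ge\val(\cM,X)$. Hence $\tau_C(v)\ge0$. For $v\in C$, the choice $X=\{v\}$ gives equality. The bound for edges holds for each term of the minimum in \eqref{eq:tau}.

To prove \eqref{eq:profile}, let $X_i\subseteq C_i$ attain $\tau_{C_i}(v)$, and let $X=\bigcup_iX_i\subseteq C$. At times up to $t$, no part meets two of the sets $X_i$. At later times, each $X_i$ lies in a single part. Therefore
\[
\val(\cM,X)\ \ge\ \sum_{i=1}^k\val(\cM,X_i)+(k-1)\,t .
\]
Also $\cost(X\cup\{v\})\le\sum_i\cost(X_i\cup\{v\})$. Subtracting the two inequalities yields \eqref{eq:profile}.
\end{proof}

\begin{definition}[presence]
For a profile $\tau$ and $t>0$, the \emph{presence vector} $h^t(\tau)\in\R^{\cS^t}$ has entries $h^t_C:=(1-\tau_C/t)^+$. We denote the sum of its entries by $H^t$, its largest entry by $M^t$, and its number of positive entries by $n^t$. For a vertex $v$, we abbreviate $h^t(v):=h^t(\tau(v))$.
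\end{definition}

The next lemma is our only tool for relating different times.

\begin{lemma}\label{lem:potential}
For every profile, $H^t$ and $M^t$ are nondecreasing functions of $t$ with values in $[0,1]$. For all but finitely many $t$,
\[
\frac{dH^t}{dt}=\frac{n^t-H^t}{t},\qquad\text{and}\qquad \frac{dM^t}{dt}=\frac{1-M^t}{t}\quad\text{if }M^t>0 .
\]
\end{lemma}

\begin{proof}
Let $C\subseteq R$ be a union of parts of $\cS^t$. Apply \eqref{eq:profile} to those parts in $C$ that have positive presence, if there are any. This gives
\begin{equation}\label{eq:superadditive}
\sum_{C'\in\cS^t:\,C'\subseteq C}h^t_{C'}\ \le\ (1-\tau_C/t)^+ .
\end{equation}
For $C=R$ we obtain $H^t\le1$. If $C\in\cS^{t'}$ with $t'>t$, then the right-hand side of \eqref{eq:superadditive} is at most $h^{t'}_C$. This proves that both functions are monotone.

The partition $\cS^t$ and the set of positive entries change only finitely often. At all other times, a positive entry has derivative $\tau_C/t^2=(1-h^t_C)/t$. The formulas follow.
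\end{proof}

We record two consequences. First, for a terminal $s\in C\in\cS^t$ we have $h^t_C(s)=1$. Since $H^t\le1$, it follows that
\begin{equation}\label{eq:terminal}
h^t(s)\text{ is the unit vector of the part of $\cS^t$ containing }s .
\end{equation}

Second, profiles form a convex set. So for an edge $e=\{u,v\}$ and $\sigma\in[0,1]$, the vector $(1-\sigma)\tau(u)+\sigma\tau(v)$ is a profile. We denote its presence vector by $h^{t,\sigma}$ and use $H^{t,\sigma}$, $M^{t,\sigma}$, $n^{t,\sigma}$ accordingly. For fixed $t$, the path $\sigma\mapsto h^{t,\sigma}$ is continuous and piecewise linear, and it leads from $h^t(u)$ to $h^t(v)$. By Lemma~\ref{lem:vertex}, wherever the derivative exists,
\begin{equation}\label{eq:speed}
\Big|\frac{\partial h^{t,\sigma}_C}{\partial\sigma}\Big|\ \le\ \frac{c(e)}{t}\qquad\text{for all }C\in\cS^t .
\end{equation}

\section{Dual Solutions from Sharing Rules}\label{sec:bcr}

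The goal of this section is the following bound.

\begin{theorem}\label{thm:plan_bcr}
Every supported merge plan satisfies $\val(\cM)\le\varphi\cdot\bcr$.
\end{theorem}

\subsection{From Sharing Rules to Lower Bounds}

For a finite index set $J$, let $\Delta_J:=\{h\in\R^J_{\ge0}:\sum_jh_j\le1\}$. For $h\in\Delta_J$ we always write $H=\sum_jh_j$. A \emph{budget} is a continuous nondecreasing function $W\colon[0,1]\to\R$ with $W(0)=0$ that is continuously differentiable on $(0,1]$.

\begin{definition}[sharing rule]\label{def:rule}
A \emph{sharing rule with budget $W$} consists of a continuous map $f\colon\Delta_J\to\R^J_{\geq 0}$ for each finite set $J$, with the following properties.
\begin{enumerate}
\item[(i)] We have $f_i(h)=0$ if $h_i=0$, and $f_i(h)=1$ if $h_i=1$.
\item[(ii)] For every nonempty $I\subseteq J$, the map $f$ is continuously differentiable on the set of vectors with support exactly $I$. On this set, for every $S\subseteq I$,
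\[
\sum_{j\in I}\Big|\frac{\partial}{\partial h_j}\sum_{i\in S}f_i(h)\Big|\ \le\ W'(H)\,(|I|-H).
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rule_to_bound}
If there is a sharing rule with budget $W$, then $\val(\cM)\le W(1)\cdot\bcr$.
\end{lemma}

\begin{proof}
For $C\in\cS^t$ and $v\in V$, let $z^t_C(v):=f_C(h^t(v))$. For a directed edge $e=(u,v)$, define its load at time $t$ by
\[
\ell^t(e):=\sum_{C\in\cS^t}\big(z^t_C(u)-z^t_C(v)\big)^+ .
\]

Let $x$ be a feasible solution of BCR, and let $C\in\cS^t$ with $r\notin C$. By \eqref{eq:terminal} and (i), the function $z^t_C$ equals $1$ on $C$ and $0$ at $r$. Thus for $\xi\in(0,1)$, the set $U_\xi=\{v:z_C^t(v)>\xi\}$ contains a terminal but not the root. Hence
\[
\sum_{(u,v)\in\vec E}x_{(u,v)}\big(z^t_C(u)-z^t_C(v)\big)^+\ \ge\ \int_0^1x(\delta^+(U_\xi))\,d\xi\ \ge\ 1 .
\]
Summing over the $|\cS^t|-1$ choices of $C$ and integrating over $t$ gives
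\begin{equation}\label{eq:weak_duality}
\val(\cM)\ \le\ \sum_{e\in\vec E}x_e\int_0^\infty\ell^t(e)\,dt .
\end{equation}

It remains to show that $\int_0^\infty\ell^t(e)\,dt\le W(1)\,c(e)$ for every $e=(u,v)$. Fix $t$, and let $S$ be the set of parts $C$ with $z^t_C(u)>z^t_C(v)$. The load $\ell^t(e)$ is the net decrease of $\sum_{C\in S}f_C$ along the path $\sigma\mapsto h^{t,\sigma}$. We split $[0,1]$ into finitely many intervals such that, in the interior of each, the path is linear and has constant support. By (i), parts outside this support contribute nothing. So (ii) and \eqref{eq:speed} imply
\[
\ell^t(e)\ \le\ c(e)\int_0^1W'(H^{t,\sigma})\,\frac{n^{t,\sigma}-H^{t,\sigma}}{t}\,d\sigma ,
\]
where the integrand is read as zero if $H^{t,\sigma}=0$.

Now fix $\sigma$ instead. By Lemma~\ref{lem:potential}, the function $t\mapsto W(H^{t,\sigma})$ is nondecreasing with values in $[0,W(1)]$. Its derivative equals the integrand above for all but finitely many $t$. The integral of the derivative of a monotone function is at most its total increase. Exchanging the order of integration, we conclude that
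\[
\int_0^\infty\ell^t(e)\,dt\ \le\ c(e)\int_0^1W(1)\,d\sigma\ =\ W(1)\,c(e).
\]
Together with \eqref{eq:weak_duality}, this proves the lemma.
\end{proof}

\subsection{A Sharing Rule Attaining the Golden Ratio}

Let $a:=\varphi-1$. We will use that $a(1+a)=1$ and $\frac12<a<\frac58$. Define $f(0):=0$ and, for $h\neq0$,
\begin{equation}\label{eq:rule}
f_i(h)\ :=\ h_i\,H^{a-1}+a\,h_i^{1+a}\Big(\frac1H-1\Big).
\end{equation}
Theorem~\ref{thm:plan_bcr} follows from Lemma~\ref{lem:rule_to_bound} and the next lemma.

\begin{lemma}\label{lem:golden}
The map \eqref{eq:rule} is a sharing rule with budget $W(H)=\varphi H^{a}$.
\end{lemma}

\begin{proof}
We have $0\le f_i(h)\le2H^a$, so $f$ is continuous also at $0$. Property (i) is immediate, because $h_i=1$ implies $H=1$.

For (ii), fix a vector $h$ with support $I$ and a nonempty set $S\subseteq I$. Write $n=|I|$, $k=|S|$, $b=1-H\in[0,1]$, and $p_i=h_i/H$. Let
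\[
P:=\sum_{i\in S}p_i^{a},\qquad\qquad D:=\sum_{i\in S}\big((1-a)\,p_i+a\,p_i^{1+a}\big).
\]
Differentiating \eqref{eq:rule} and using $a(1+a)=1$, we get for $j\in I$
\[
H^{1-a}\,\frac{\partial}{\partial h_j}\sum_{i\in S}f_i(h)\ =\
\begin{cases}1+b\,p_j^{a}-D&\text{if }j\in S,\\ -D&\text{if }j\notin S.\end{cases}
\]
Since $0\le D\le\sum_{i\in S}p_i\le1$, the absolute values of these numbers sum to
\[
N\ :=\ k+bP-kD+(n-k)D .
\]
We have $W'(H)=H^{a-1}$ and $n-H=n-1+b$. So we must show that $N\le n-1+b$.

\paragraph{Case 1: $k=n$.}
The claim reads $bP+(1-b)\le nD$. Here $\sum_{i\in S}p_i=1$, which implies $1\le P\le n$. In particular $bP+(1-b)\le P$. By Chebyshev's sum inequality,
\[
n\sum_{i\in S}p_i^{1+a}\ \ge\ \Big(\sum_{i\in S}p_i\Big)\Big(\sum_{i\in S}p_i^a\Big)\ =\ P .
\]
Therefore $nD\ge(1-a)\,n+aP\ge P$, as required.

\paragraph{Case 2: $k<n$.}
From $D\le1$ we get $(n-k)D\le D+n-k-1$, and hence $N\le n-1+bP-(k-1)D$. It suffices to show that $b(P-1)\le(k-1)D$. This is clear if $P\le1$, which covers $k=1$. For $P>1$, we prove the stronger inequality
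\begin{equation}\label{eq:case2}
P-1\ \le\ (k-1)\,D .
\end{equation}
Because $a>\frac12$ and $p_i\le1$, we have $p_i\ge p_i^{2a}$ and $p_i^{1+a}\ge p_i^{3a}$. Let $m:=P/k$ be the mean of the numbers $p_i^a$ for $i\in S$. By convexity,
\[
D\ \ge\ k\big((1-a)\,m^2+a\,m^3\big).
\]
If $k\ge3$, then
\[
(k-1)D\ \ge\ (1-a)\,\frac{k-1}{k}\,P^2\ \ge\ \frac38\cdot\frac23\,P^2\ =\ \frac{P^2}{4}\ \ge\ P-1 .
\]
If $k=2$, then $m>\frac12$, and so
\[
D\ \ge\ 2(1-a)\,m^2+a\,m^2\ \ge\ m^2\ \ge\ 2m-1\ =\ P-1 .
\]
This proves \eqref{eq:case2} and the lemma.
\end{proof}

\section{The Steiner Partition Relaxation}\label{sec:part}

To use partition constraints, we must assign each vertex to a single cluster. We do this at random, with a common threshold and a random order as in \cite{CKR00,CKR05}. The potential now involves the largest presence as well as the total presence.

\begin{theorem}\label{thm:plan_part}
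Every supported merge plan satisfies $\val(\cM)\le(1+\frac1{\sqrt2})\cdot\plp$.
\end{theorem}

\begin{proof}
Let $\xi_0:=\sqrt2-1$. Define $w(\xi):=2$ for $\xi<\xi_0$ and $w(\xi):=1$ for $\xi\ge\xi_0$, and let
\[
\Lambda:=\int_0^1w(\xi)(1-\xi)\,d\xi\ =\ \frac12+\xi_0-\frac{\xi_0^2}{2}\ =\ 2\sqrt2-2 .
\]

\paragraph{The random partition.}
Fix $t>0$. Draw a threshold $\xi\in(0,1)$ with density $\mu(\xi):=w(\xi)(1-\xi)/\Lambda$. Independently, draw a uniformly random order of $\cS^t$. The \emph{label} of a vector $h\in\R^{\cS^t}$ is the first part $C$ in this order with $h_C>\xi$. If there is no such part, the label is the part containing $r$.

Group the vertices $v$ by the label of $h^t(v)$. By \eqref{eq:terminal}, every terminal is labeled with its own part. We thus obtain a Steiner partition with exactly $|\cS^t|$ parts. Let $q^t(e)$ be the probability that it separates the endpoints of the edge $e$. Every feasible solution $x$ of the partition relaxation satisfies $\sum_ex_e\,q^t(e)\ge|\cS^t|-1$, and therefore
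\begin{equation}\label{eq:part_duality}
\val(\cM)\ \le\ \sum_{e\in E}x_e\int_0^\infty q^t(e)\,dt .
\end{equation}

\paragraph{The probability of cutting an edge.}
Fix $e$ and $t$, and follow the path $\sigma\mapsto h^{t,\sigma}$. Split $[0,1]$ into finitely many intervals such that, in the interior of each, the path is linear, has constant support, and its entries are in a constant weak order. Almost surely, $\xi$ differs from all entries at the endpoints of these intervals.

If $e$ is cut, then the label changes at some $\sigma$. At this point, consider the first part $C$ with $h^{t,\sigma}_C\ge\xi$. It must satisfy $h^{t,\sigma}_C=\xi$, since otherwise $C$ would be the label on a whole neighborhood of $\sigma$. Let $j_C(\sigma)$ be the number of parts $C'$ with $h^{t,\sigma}_{C'}\ge h^{t,\sigma}_C$. A given part $C$ comes first among these with probability $1/j_C(\sigma)$, independently of $\xi$. A union bound over the parts and the intervals, together with \eqref{eq:speed}, gives
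\[
q^t(e)\ \le\ \frac{c(e)}{t}\int_0^1\ \sum_{C:\,h^{t,\sigma}_C>0}\frac{\mu(h^{t,\sigma}_C)}{j_C(\sigma)}\ d\sigma .
\]
For a part with $j_C(\sigma)\ge2$, the ratio $w(h^{t,\sigma}_C)/j_C(\sigma)$ is at most $1$. At most one part has $j_C(\sigma)=1$, and its presence is $M^{t,\sigma}$. Hence
\begin{equation}\label{eq:cut_prob}
q^t(e)\ \le\ \frac{c(e)}{\Lambda}\int_0^1\frac{\big(n^{t,\sigma}-H^{t,\sigma}\big)+\big(1-M^{t,\sigma}\big)\cdot\mathbf 1\big[0<M^{t,\sigma}<\xi_0\big]}{t}\ d\sigma .
\end{equation}

\paragraph{The potential.}
For fixed $\sigma$, consider the function
\[
t\ \mapsto\ H^{t,\sigma}+\min\{M^{t,\sigma},\xi_0\}.
\]
By Lemma~\ref{lem:potential}, it is nondecreasing with values in $[0,\sqrt2]$. Its derivative equals the integrand in \eqref{eq:cut_prob} for all but finitely many $t$. Exchanging the order of integration, we obtain
\[
\int_0^\infty q^t(e)\,dt\ \le\ \frac{\sqrt2}{2\sqrt2-2}\,c(e)\ =\ \Big(1+\frac1{\sqrt2}\Big)c(e).
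\]
Substituting this into \eqref{eq:part_duality} completes the proof.
\end{proof}

\section{Existence of Supported Merge Plans}\label{sec:existence}

For nonempty $X\subseteq R$, let $G/X$ be the instance in which $X$ is contracted to a single terminal, and let $\drop_G(X):=\tmst_G-\tmst_{G/X}$. Let $\cM_G$ be the merge plan of Kruskal's algorithm. Its parts at time $t$ are the connected components of the graph on $R$ that joins terminals at distance less than $t$.

A minimum spanning tree has exactly $|\cS^t|-1$ edges of length at least $t$. Moreover, contracting $X$ unites exactly those parts of $\cS^t$ that meet $X$. Integrating over $t$ gives the following identities, which also appear in \cite[Section~3]{PT26}:
\begin{equation}\label{eq:kruskal}
\val(\cM_G)=\tmst_G,\qquad\qquad\val(\cM_G,X)=\drop_G(X).
\end{equation}

\subsection{MST-Optimal Instances and the Hypergraphic Relaxation}

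We use the following reduction. It is established in the proof of Theorem~1.5 of \cite{PT26}, in Section~8 of that paper.

\begin{lemma}[\cite{PT26}]\label{lem:reduction}
For every instance $\cI$, there is an MST-optimal instance $\cI'$ with $\opt(\cI')\ge\hyp(\cI)$ that arises from $\cI$ by adding edges between terminals and decreasing edge costs.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:bcr} and~\ref{thm:part}]
First consider an MST-optimal instance. An edge set connecting $X$, together with a terminal spanning tree of $G/X$, connects all terminals. Hence $\cost(X)+\tmst_{G/X}\ge\opt=\tmst_G$, that is, $\cost(X)\ge\drop_G(X)$. By \eqref{eq:kruskal}, the merge plan $\cM_G$ is supported and has value $\opt$. Theorems~\ref{thm:plan_bcr} and~\ref{thm:plan_part} now give
\[
\opt\le\varphi\cdot\bcr\qquad\text{and}\qquad\opt\le\Big(1+\frac1{\sqrt2}\Big)\plp .
\]
For an arbitrary instance $\cI$, apply these bounds to the instance $\cI'$ from Lemma~\ref{lem:reduction}. Adding edges and decreasing costs cannot increase $\bcr$ or $\plp$. The bounds on $\hyp(\cI)$ follow.
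\end{proof}

\subsection{General Instances}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $L:=1+\frac1{\sqrt2}$, and let $Q$ be the value of the partition relaxation on the given instance $G_1:=G$. We run the relative greedy algorithm \cite{Zel96} with components of unrestricted size. Write $m_i$ for the cost of a terminal minimum spanning tree in $G_i$. While $m_i>0$, choose a terminal set $X_i$ of $G_i$ with positive drop that minimizes
\[
\beta_i:=\frac{\cost_{G_i}(X_i)}{\drop_{G_i}(X_i)} .
\]
Buy a cheapest edge set connecting $X_i$, and let $G_{i+1}:=G_i/X_i$. Once $m_i=0$, the remaining terminals can be connected for free. Therefore
\[
\opt\ \le\ \sum_i\beta_i\,(m_i-m_{i+1}).
\]

We bound $\beta_i$ in two ways. The endpoints of a spanning tree edge of positive length are a candidate for $X_i$, so $\beta_i\le1$.

Next, if $\beta_i>0$, multiply all times in $\cM_{G_i}$ by $\beta_i$. By \eqref{eq:kruskal} and the minimality of $\beta_i$, the result is a supported merge plan for $G_i$ of value $\beta_im_i$. Contracting terminals does not increase the value of the partition relaxation, because every Steiner partition of $G_i$ induces one of $G$. So Theorem~\ref{thm:plan_part} gives $\beta_im_i\le LQ$, and this also holds if $\beta_i=0$.

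It follows that $\beta_i\le\min\{1,LQ/m\}$ for all $0<m\le m_i$. Using $m_1=\tmst\le2Q$, we conclude
\[
\opt\ \le\ \int_0^{2Q}\min\Big\{1,\frac{LQ}{m}\Big\}\,dm\ =\ L\Big(1+\ln\frac2L\Big)\,Q\ \le\ 1.978\cdot Q .\qedhere
\]
\end{proof}

With Theorem~\ref{thm:plan_bcr} in place of Theorem~\ref{thm:plan_part}, the same proof bounds the integrality gap of BCR by $\varphi\,(1+\ln\frac2\varphi)<1.961$. This is weaker than the bound in \cite{PT26}. One reason is that their dual solution keeps some value for the terminals that the greedy algorithm contracts, while ours discards it.

\section{Lower Bound for Sharing Rules}\label{sec:limit}

Finally, we show that a different choice of the sharing rule could improve Theorem~\ref{thm:bcr} only slightly. Two clusters suffice for this.

\begin{proposition}
If there is a sharing rule with budget $W$, then $W(1)\ge\frac\pi2$.
\end{proposition}

\begin{proof}
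Take $J=\{1,2\}$ and let $g(H):=f_1(H,0)$. Then $g(0)=0$ and $g(1)=1$. Property (ii) of Definition~\ref{def:rule} with $I=S=\{1\}$ gives
\begin{equation}\label{eq:lim1}
g'(H)\ \le\ (1-H)\,W'(H).
\end{equation}
Along the segment from $(H,0)$ to $(0,H)$, the total presence is constant and each coordinate changes by $H$. Meanwhile $f_1$ changes from $g(H)$ to $0$. Property (ii) with $I=\{1,2\}$ and $S=\{1\}$ therefore gives
\begin{equation}\label{eq:lim2}
g(H)\ \le\ H(2-H)\,W'(H).
\end{equation}
Let $\theta:=\arccos(1-H)$ and $B(H):=\theta/\sin\theta$. The function $B$ is positive, bounded, and increasing on $(0,1]$. Since $\sin^2\theta=H(2-H)$, it satisfies
\[
H(2-H)\,B'(H)+(1-H)\,B(H)\ =\ (1-\theta\cot\theta)+\theta\cot\theta\ =\ 1 .
\]
Multiplying \eqref{eq:lim1} by $B$ and \eqref{eq:lim2} by $B'$ and adding yields $(Bg)'\le W'$. Integrating over $(0,1]$, we obtain $W(1)\ge B(1)\,g(1)=\frac\pi2$.
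\end{proof}

This proposition concerns only our framework, which bounds the load at each time separately. It gives no lower bound on the ratio $\hyp/\bcr$ itself.

\end{document}
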